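\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\MPl}{M_{\rm Pl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{{\rm vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\curl}{{\rm curl}\,}

\begin{document}

\title{\Large\bf Gravitational Anomalies with Torsion: Exact Running-Vacuum Inflation and an Undiluted Kalb-Ramond Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the string-inspired cosmology of Basilakos, Mavromatos and Sol\`a Peracaula, a condensate of the gravitational anomaly drives inflation and protects the Kalb-Ramond (KR) axion from dilution. Existing derivations estimate the condensate from gravitational-wave fluctuations, and depend on an ultraviolet cutoff, a tuning and a transplanckian initial value of the axion. We show that both effects follow \emph{exactly} from the classical field equations, with none of these inputs, if the Lorentz Chern-Simons form is built from a connection that contains the KR torsion with strength $\lambda$. The anomaly then condenses on an isotropic space-time. The vacuum energy has the running-vacuum form $3\MPl^2(c_0+\nu H^2)$, with $c_0=2/(3\lambda^3\alpha')$ and $\nu=-1/\lambda^2$. For $\lambda>0$ the axion stays undiluted in the presence of any matter of non-negative density. Without matter or a cosmological constant, there is a de Sitter solution with $H^2=2/[3\alpha'\lambda(1+\lambda^2)]$. It attracts an open set of homogeneous universes, with arbitrarily large initial curvature and shear, which we obtain in closed form. For $\lambda\geq\sqrt2$, tensor modes below the string scale have no ghost or gradient instability, vector modes do not propagate, and scalar modes freeze after a bounded amplification. We treat $\lambda$ as a parameter of the effective action, and do not derive the exit from inflation or the primordial spectrum.
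\end{abstract}
\maketitle

\section{Introduction and Motivation: Anomalies as the Source of a Running Vacuum}\label{sec:intro}

Cosmological data point to two periods of accelerated expansion, one at present and one in the very early Universe~\cite{planck}. The running vacuum model (RVM) describes both by a vacuum energy density that depends on the Hubble rate $H$~\cite{rvm},
\begin{equation}\label{rvm}
\rho_{\rm vac}=\frac{3}{\kappa^2}\big(c_0+\nu H^2+\dots\big),\qquad \kappa=\MPl^{-1},
\end{equation}
where the dots stand for higher even powers of $H$. A microscopic theory should supply the coefficients.

Basilakos, Mavromatos and Sol\`a Peracaula (BMS)~\cite{bms} proposed that they come from the gravitational anomaly of string theory. The Green-Schwarz mechanism~\cite{gs} couples the Kalb-Ramond (KR) axion $b$ to the Pontryagin density~\cite{dko,jp}. BMS argued that a condensate of this density yields an energy of the form \eqref{rvm}, drives inflation without an inflaton, and keeps $\dot b$ constant. The surviving axion background can later induce leptogenesis~\cite{lepto}.

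The torsion-free Pontryagin density vanishes in a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe. BMS therefore generate it from graviton fluctuations below a cutoff $\mu$, following~\cite{aps}, and find
\begin{equation}\label{bmsA}
\dot b\propto e^{-3\mathcal A Ht},\qquad
\mathcal A=1-1.95\times10^{-5}\Big(\frac{H}{\MPl}\Big)^2\Big(\frac{\mu}{M_s}\Big)^4 ,
\end{equation}
with $M_s=\alpha'^{-1/2}$ the string scale. The axion survives only if $\mathcal A$ vanishes to about one part in a hundred, which requires $\mu\sim10^3M_s$. The value of $\dot b$ is an input. The energy that drives inflation comes from a postulated condensate proportional to the initial value $b(0)$, with $|b(0)|\gtrsim10\,\MPl$, although the action is invariant under shifts of $b$. The ultraviolet sensitivity of such estimates is well known~\cite{lyth}.

Later work has kept this framework. Dorlis, Mavromatos and Vlachos~\cite{dmv1,dmv2} recomputed the condensate and lowered the cutoff to $M_s$ by invoking many sources of gravitational waves. In their analysis, inflation is a saddle point of the evolution in an effective linear potential, and is reached from a restricted class of initial data. Mavromatos and Panagopoulos~\cite{mp} added the remaining four-derivative terms and found them negligible on that background. Exact solutions with axion hair were obtained long ago by Kaloper~\cite{kaloper} (see also~\cite{kaolin}), but they are anisotropic and need a cosmological constant.

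In this article we obtain the condensate in a different way. The KR field strength acts as a torsion, and the connection in the Chern-Simons form may be chosen to include it~\cite{hull,bdr}. BMS set this part to zero, since it can be removed by counterterms order by order in $\alpha'$. We keep it, with a coefficient $\lambda$, and do not expand in $\alpha'$. The KR field then appears on both sides of its own Bianchi identity and can sustain itself. We establish the following.
\begin{itemize}
\item[(i)] The field equations have an exact homogeneous branch with a non-zero anomaly, on which \eqref{rvm} holds with calculable $c_0$ and $\nu$ for \emph{any} expansion history. For $\lambda>0$ the KR background is never diluted.
\item[(ii)] For $\lambda>0$ the anomaly alone produces de Sitter space. Both $H$ and $\dot b$ are fixed by the action, and neither depends on $b(0)$ or on a cutoff.
\item[(iii)] This solution is an \emph{attractor} of the non-linear homogeneous dynamics. We give its basin, and the evolution from the initial singularity, in closed form.
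\item[(iv)] Its tensor sector is stable at long wavelengths exactly when $\lambda>1$. For $\lambda\ge\sqrt2$, all linear perturbations below the string scale remain bounded near the attractor.
\end{itemize}

Several ingredients are known. Magueijo and Z\l o\'snik~\cite{mz} showed that axial torsion makes the Pontryagin term relevant in FLRW space-times; related first-order models are studied in~\cite{tz,boudet}. Izaurieta, Lepe and Quinzacara~\cite{ilq} recently found an exact de Sitter solution with constant axial torsion, in a scalar-tensor theory with a flat potential. The Bianchi identity with torsion has been treated as a cubic equation for the flux in static compactifications~\cite{bbdp}. Attractors of vanishing shift charge are familiar from ghost condensation and kinetically driven inflation~\cite{ghost,kyy,sushkov}. To our knowledge, it has not been shown before that the Green-Schwarz coupling by itself produces such an attractor, nor have (i)--(iv) been derived.

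The article is organised as follows. In section~\ref{sec:action} we set up the action and prove (i)--(iii). Section~\ref{sec:pert} deals with (iv). In section~\ref{sec:scope} we discuss the scales involved and the limits of the result, and we conclude in section~\ref{sec:concl}. Two appendices contain the algebra.

\section{The Contorted Anomaly, Running Vacuum and Inflation}\label{sec:action}

\subsection{The Effective Action with a Contorted Chern-Simons Form}

We use the signature $(-,+,+,+)$, an orthonormal coframe $e^a$, and $\vol=e^0\wedge e^1\wedge e^2\wedge e^3$, with $\epsilon_{0123}=1$. The torsion-free connection is $\omega^a{}_b$, its curvature is $\mathbf R=d\omega+\omega\wedge\omega$, and its Einstein tensor is $G_{ab}$. As in~\cite{bms}, the dilaton is assumed stabilised and gauge fields are absent. The action is
\begin{equation}\label{act}
I=\int\Big(\frac{R}{2\kappa^2}-\frac16\cH_{abc}\cH^{abc}\Big)\vol
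+\sqrt2\int db\wedge\Big[\cH-\frac{\alpha'}{8\kappa}\,\Omega(\bar\omega)\Big]+I_m ,
\end{equation}
where $\Omega(\omega)=\tr(\omega\wedge d\omega+\frac23\omega\wedge\omega\wedge\omega)$ and
\begin{equation}\label{conn}
\bar\omega_{ab}=\omega_{ab}+\tau_{ab},\qquad \tau_{ab}=\lambda\kappa\,\cH_{abc}\,e^c .
\end{equation}
The metric, the three-form $\cH$ and the axion $b$ are varied independently. The term $I_m$ describes optional matter coupled to the metric only. Varying $b$ gives the Bianchi identity
\begin{equation}\label{bianchi}
d\cH=\frac{\alpha'}{8\kappa}\,\tr\,\bar{\mathbf R}\wedge\bar{\mathbf R}.
\end{equation}
For $\lambda=0$, eliminating $\cH$ gives the Chern-Simons gravity of~\cite{bms}, with $b$ canonically normalised.\footnote{We take the coefficient $\alpha'/8\kappa$ from the Bianchi identity of~\cite{bms}, written in differential forms. Any other normalisation merely rescales $\alpha'$.}

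Three non-zero values of $|\lambda|$ occur in the literature. The connection that absorbs $\cH^2$ into the Ricci scalar, and to which BMS couple their fermions, has $|\lambda|=1/\sqrt3$. The supersymmetric heterotic action uses $|\lambda|=1$~\cite{bdr}. Finally, for closed totally antisymmetric torsion, the index density of the Dirac operator of $\omega+\tau$ is that of the connection $\omega-3\tau$~\cite{index}. Applied to the first connection, this gives $|\lambda|=\sqrt3$. We keep $\lambda\neq0$ arbitrary and use $\lambda=\sqrt3$ as an example.

It is convenient to define a vector $S^a$, a rescaled axion $\phi$ and two constants by
\begin{equation}\label{defs}
\lambda\kappa\,\cH=\iota_S\vol,\qquad \phi=\frac{\sqrt2\,\kappa\,b}{\lambda},\qquad
\zeta=\frac1{\lambda^2},\qquad \beta=\frac{\lambda\alpha'}{2}.
\end{equation}
We also write $S=S_ae^a$ and $S^2=S_aS^a$. As shown in Appendix~\ref{app:A}, the action \eqref{act} is then, up to a boundary term,
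\begin{align}\label{act2}
\kappa^2(I-I_m)=&\int\Big[\frac R2+\zeta S^2+\partial_a\phi\,\Big((1+\beta S^2)S^a-\beta G^{ab}S_b\Big)\Big]\vol\nonumber\\
&-\frac\beta4\int d\phi\wedge\big[\Omega(\omega)+2\,S\wedge dS\big].
\end{align}
No expansion has been made. The terms $\beta S^2S^a$ and $\beta G^{ab}S_b$ are the parts of the anomaly current that survive in an isotropic universe.

\subsection{The Anomaly Condensate and the Running Vacuum}

To allow for anisotropy from the start, we take
\begin{equation}
ds^2=-N^2dt^2+\sum_{i=1}^3a_i^2\,dx_i^2,\qquad S^a=\chi(t)\,n^a,\qquad \phi=\phi(t),
\end{equation}
with $n^a$ the future unit normal, so that $\cH_{123}=\chi/(\lambda\kappa)$. This is the general configuration invariant under translations and under rotations by $\pi$ about the three axes. On a three-torus these symmetries form a compact group, so the ansatz may be inserted in the action~\cite{palais}. We define $a^3=a_1a_2a_3$ and
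\begin{equation}
H_i=\frac{\dot a_i}{Na_i},\quad H=\frac13\sum_iH_i,\quad \sigma^2=\frac12\sum_i(H_i-H)^2,\quad
\cG\equiv G_{ab}n^an^b=3H^2-\sigma^2 .
\end{equation}
The second line of \eqref{act2} vanishes. With $p=\dot\phi$, the first line gives
\begin{equation}\label{mini}
\kappa^2L=a^3\Big[-(N-\beta p\chi)\,\cG-\zeta N\chi^2+p\chi(1-\beta\chi^2)\Big].
\end{equation}
We add matter with density $\rho$ and isotropic pressure $P$, set $N=1$ after the variation, and introduce
\begin{equation}
w\equiv-\beta p\chi,\qquad J\equiv\chi\,(1-\beta\chi^2+\beta\cG).
\end{equation}
The equations for $\phi$, $\chi$, $N$, the anisotropies and $a$ are, respectively,
\begin{align}
&a^3J=Q={\rm const},\label{e1}\\
&p\,(1-3\beta\chi^2+\beta\cG)=2\zeta\chi,\label{e2}\\
&(1+2w)\,\cG=\zeta\chi^2+\kappa^2\rho,\label{e3}\\
&a^3(1+w)(H_i-H)={\rm const},\label{e4}\\
&2\frac{d}{dt}\big[(1+w)H\big]+2(1+w)\sigma^2=-pJ-\kappa^2(\rho+P).\label{e5}
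\end{align}
By time-reparametrisation invariance, \eqref{e5} follows from the others and the matter equations when $H\ne0$. Multiplying \eqref{e2} by $\chi$ gives the useful relation
\begin{equation}\label{pJ}
pJ=2\chi^2(\zeta-w).
\end{equation}

Equation \eqref{e1} says that the shift-charge density $J$ is always diluted as $a^{-3}$. In the torsion-free theory $J$ is proportional to the KR field, which is therefore diluted too. Here $J$ is cubic in $\chi$, and it can vanish while $\chi$ does not.

Let $Q=0$ and $\chi\neq0$. Then \eqref{e1} and \eqref{pJ} give $\chi^2=1/\beta+\cG$ and $w=\zeta$. Equations \eqref{e3} and \eqref{e5} become
\begin{equation}\label{fried}
(1+\zeta)\,\cG=\frac\zeta\beta+\kappa^2\rho,\qquad 2(1+\zeta)(\dot H+\sigma^2)=-\kappa^2(\rho+P),
\end{equation}
and the KR background is
\begin{equation}\label{undiluted}
\chi^2=\frac{1}{1+\zeta}\Big(\frac{1+2\zeta}{\beta}+\kappa^2\rho\Big),\qquad
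\dot b=-\frac{\lambda\,\zeta}{\sqrt2\,\kappa\beta\chi}.
\end{equation}
Equations \eqref{e4} and \eqref{fried} are Einstein's equations with gravitational coupling $\kappa^2/(1+\zeta)$ and cosmological constant $\zeta/[\beta(1+\zeta)]$. Conversely, each of their solutions for which \eqref{undiluted} gives $\chi^2>0$ solves \eqref{e1}--\eqref{e5}.

For $\lambda>0$ and $\rho\geq0$ this condition always holds, and $\chi^2$ is bounded below by a positive constant. The axion velocity depends only on the instantaneous value of $\rho$, and not on the number of e-folds that have elapsed. \emph{The KR background is thus undiluted for every expansion history.} By contrast, the condition $\mathcal A=0$ in \eqref{bmsA} holds at a single value of $H$. For $\lambda<0$ the condensate exists as long as $\kappa^2\rho>(1+2\zeta)/|\beta|$, for instance during sufficiently high-scale inflation driven by another field.

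In the isotropic case, \eqref{fried} reads $3H^2=\kappa^2(\rho+\rho_{\rm vac})$ with
\begin{equation}\label{ourrvm}
\boxed{\;\rho_{\rm vac}=\frac3{\kappa^2}\big(c_0+\nu H^2\big),\qquad c_0=\frac{2}{3\lambda^3\alpha'},\qquad \nu=-\frac1{\lambda^2}\;}
\end{equation}
and $P_{\rm vac}=-\rho_{\rm vac}+2\zeta\dot H/\kappa^2$. This is the RVM density \eqref{rvm}, with no higher terms. Both coefficients are generated by the anomaly. The sign of $\nu$ agrees with that found in~\cite{bms} for the total inflationary energy density.

\subsection{Anomaly-Driven Inflation as an Attractor}\label{sec:attr}

From now on we take $\lambda>0$ and remove all matter, $\rho=P=0$. For $\sigma=0$, eqs.~\eqref{fried} and \eqref{undiluted} give de Sitter space, with
\begin{equation}\label{dS}
\boxed{\;H_I^2=\frac{2M_s^2}{3\lambda(1+\lambda^2)},\qquad
\dot b^2=2\epsilon\,\MPl^2H_I^2,\qquad \epsilon=\frac{3(1+\zeta)^2}{4(1+2\zeta)}\;}
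\end{equation}
and $\chi^2=3(\lambda^2+2)H_I^2$. The parameter $\epsilon$, an input in~\cite{bms}, is now predicted. The anomaly follows from \eqref{bianchi}:
\begin{equation}
\tr\,\bar{\mathbf R}\wedge\bar{\mathbf R}=\frac{12H_I\chi}{\beta}\,\vol
=\pm36\sqrt3\,(1+\lambda^2)\sqrt{\lambda^2+2}\;H_I^4\,\vol .
\end{equation}
It is a constant of order $H_I^4$, whose sign is that of $\chi$. The solution breaks Lorentz invariance spontaneously, as in~\cite{bms}.

We now show that $Q=0$ need not be imposed. Consider any solution with $w>0$. Multiplying \eqref{e2} by $\beta\chi$ and using \eqref{e3}, we obtain two equations that are linear in $\chi^2$ and $\cG$,
\begin{equation}
(3w-2\zeta)\,\beta\chi^2-w\,\beta\cG=w,\qquad \zeta\chi^2=(1+2w)\,\cG .
\end{equation}
Their solution is
\begin{equation}\label{param}
\beta\chi^2=\frac{w(1+2w)}{\Delta},\qquad \beta\cG=\frac{\zeta w}{\Delta},\qquad
\Delta(w)\equiv6w^2+(3-5\zeta)w-2\zeta .
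\end{equation}
Reality of $\chi$ requires $w>w_0$, the unique positive root of $\Delta$. Since $\Delta(\zeta/3)=-\zeta(1+\zeta)$ and $\Delta(\zeta)=\zeta(1+\zeta)$, we have $\zeta/3<w_0<\zeta$. From \eqref{pJ},
\begin{equation}\label{Jw}
J=\frac{2\beta\chi^3\,(w-\zeta)}{w}.
\end{equation}
Hence \eqref{e1} and \eqref{e4} give the general solution with $w>0$ and $Q\neq0$ in parametric form:
\begin{equation}\label{general}
a^6=\frac{\beta Q^2\,\Delta^3}{4w(1+2w)^3(w-\zeta)^2},\qquad
3H^2=\frac{\zeta w}{\beta\Delta}+\frac{\Sigma^2}{(1+w)^2a^6},
\end{equation}
where the constant $\Sigma$ measures the shear. The logarithmic derivative of the first relation yields
\begin{equation}\label{flow}
\frac{dw}{d\ln a}=-\frac{3w(1+2w)\,\Delta}{\zeta\,\Pi}\,(w-\zeta),\qquad
\Pi(w)\equiv\zeta(1+3w+5w^2)-3w^3 .
\end{equation}

By Descartes' rule of signs, $\Pi$ has exactly one positive root $w_1$. Since $\Pi(\zeta)=\zeta(1+\zeta)(1+2\zeta)>0$, we have $w_1>\zeta$. On the interval
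\begin{equation}\label{basin}
w_0<w<w_1
\end{equation}
the prefactor of $-(w-\zeta)$ in \eqref{flow} is positive, and it equals $3$ at $w=\zeta$. Thus $w$ moves monotonically towards $\zeta$ as $a$ grows. Along the way, \eqref{general} bounds $H$ above and away from zero, so an expanding solution exists for all future time and $a\to\infty$. We conclude that \emph{every expanding solution that starts in \eqref{basin} tends to \eqref{dS}, whatever its shear}, with
\begin{equation}\label{rates}
w-\zeta=O(a^{-3}),\qquad \sigma=O(a^{-3}).
\end{equation}

The part $w_0<w<\zeta$ of the basin is the most interesting. As $w$ runs over it, $|J|$ takes every positive value and $\cG$ takes every value above $3H_I^2$. These solutions therefore include arbitrarily large initial curvature. For $\Sigma=0$, eq.~\eqref{general} gives
\begin{equation}
\dot a^2\propto\frac{w^{2/3}}{(1+2w)(\zeta-w)^{2/3}} .
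\end{equation}
This has a finite positive limit as $w\to w_0$, where $a\to0$. It increases with $w$ whenever $3w^2-\zeta w+\zeta>0$, which holds because $w>\zeta/3$. The isotropic Universe thus emerges from a Big Bang with $a\propto t$, accelerates at all times, and settles into de Sitter space. The ordinary stiff-axion cosmology lies on the separate branch $w<0$.

\section{Fluctuations about the Anomaly Condensate}\label{sec:pert}

Chern-Simons gravity with a rolling axion has a ghost at high momenta~\cite{dfk}, so it is important to locate the instabilities of our background. We perturb the isotropic solutions in \eqref{basin}, in the gauge $\delta\phi=0$. For a mode of comoving momentum $k\neq0$ and helicity sign $\pm$, we write
\begin{equation}\label{pdefs}
u=\frac{k^2}{a^2},\qquad \xi=\pm\beta p\,\frac ka,\qquad m=\zeta-w,\qquad \theta=\frac{\chi^2}{H^2}.
\end{equation}
The quadratic Lagrangians are derived in Appendix~\ref{app:B}. Products of Fourier amplitudes are understood as the corresponding real bilinears.

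\subsection{Gravitational Waves and Vector Modes}

Each helicity of the tensor perturbation $\gamma_{ij}$ has the Lagrangian
\begin{equation}\label{LT}
\kappa^2L_T=\frac{a^3}{8}\Big[(1+w-\xi)\,\dot\gamma^2-(1-w-\xi)\,u\,\gamma^2\Big].
\end{equation}
On the attractor, $w=\zeta$ and $|\xi|=\zeta k/(a|\chi|)$. Both coefficients are positive for both helicities if and only if
\begin{equation}\label{kT}
\lambda>1\quad{\rm and}\quad u<u_T\equiv\frac{(1-\zeta)^2\chi^2}{\zeta^2}
=\frac{2(1-\zeta)^2(1+2\zeta)}{\zeta^{3/2}(1+\zeta)}\,M_s^2 .
\end{equation}
For $\zeta\le1/2$ we have $u_T\geq\sqrt2\,M_s^2$. So \emph{for $\lambda\geq\sqrt2$, no tensor mode below the string scale has a ghost or a gradient instability.} The long-wavelength speed is subluminal, $c_T^2=(\lambda^2-1)/(\lambda^2+1)$. Since $\xi\to0$ as $a\to\infty$, these modes freeze outside the horizon in the usual way.

The vector sector consists of a transverse shift and the transverse part $s$ of $S^a$. With $v$ a rescaled shift amplitude,
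\begin{equation}\label{LV}
\kappa^2L_V=a^3\Big[(1+w)v^2+m\,s^2-\frac\xi2\,(v-s)^2\Big].
\end{equation}
There are no time derivatives. The determinant of this form is $(1+w)m-(1+\zeta)\xi/2$. It is analytic in time, and non-zero at late times because $m=O(a^{-3})$ while $\xi\propto a^{-1}$. It therefore vanishes at most at isolated instants, and continuous solutions have $v=s=0$.

\subsection{Scalar Modes}

Let $\psi$ be the curvature perturbation, $n$ the lapse perturbation, and $y=\dot\psi-Hn$. For $Q\ne0$ the other scalar variables can be eliminated, leaving
\begin{equation}\label{LS}
\kappa^2L_S=a^3\Big[-3m\theta\,\dot\psi^2+2y\Big(\frac{2wu}{H}\psi-A_1\dot\psi\Big)-\frac Em\,y^2-\mathcal M\,u\,\psi^2\Big],
\end{equation}
where
\begin{align}
A_1&=\frac{\theta\Delta}{w},& A_2&=3(1+w)+\frac{\theta(1+2w)\big[\Delta+\zeta(1+w)\big]}{w^2},\nonumber\\
E&=\frac{w^2u}{\chi^2}-mA_2,& \mathcal M&=\frac{d}{dt}\Big(\frac{1-w}{H}\Big).\label{coeffs}
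\end{align}
By \eqref{flow}, $\mathcal M/m$ is smooth at $m=0$. By \eqref{e1} and \eqref{Jw}, $\bar m\equiv a^3m=-Qw/(2\beta\chi^3)$ tends to a non-zero constant.

Set $y=m\eta$ and $\varpi=-3\theta\dot\psi-A_1\eta$. The equations of motion become
\begin{align}
&\mathcal D\,\dot\psi=E\varpi+\frac{2wA_1u}{H}\,\psi,\qquad
\mathcal D\,\eta=-A_1\varpi-\frac{6\theta wu}{H}\,\psi,\nonumber\\
&\frac{d}{dt}(\bar m\varpi)=\bar m\,u\Big(\frac{2w}{H}\,\eta-\frac{\mathcal M}{m}\,\psi\Big),\qquad
\mathcal D\equiv A_1^2-3\theta E .\label{system}
\end{align}
This system is smooth at $m=0$, where $\mathcal D$ is positive for
\begin{equation}
u<u_S\equiv\frac{H^2A_1^2}{3w^2}=\frac{(1+2\zeta)^2(1+\zeta)}{\beta\zeta^3}.
\end{equation}
For $\lambda\ge1$ one has $u_S>M_s^2$.

For fixed $k$ and late times, $\mathcal D$ tends to a positive constant, and $E$ and $u$ are $O(a^{-2})$. The linear system for $(\psi,\bar m\varpi)$ then has coefficients of order $a^{-2}$, which are integrable in $t$. By Gr\"onwall's inequality, \emph{$\psi$ and $\varpi$ tend to finite limits}. The formulae of Appendix~\ref{app:B} then show that the perturbations of the lapse, the extrinsic curvature and $S^a$ all decay.

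We can also bound the growth that precedes the freezing. Near the attractor, \eqref{flow} and \eqref{e5} give $\dot w=3Hm$ and $\dot H=-mH^2(\theta+3)/(1+\zeta)$, with $\theta=3(1+2\zeta)/\zeta$. Hence $\mathcal M/m\to c_T^2(\theta+3)-3$. We eliminate $y$ from \eqref{LS} and take the leading order in $m$ at fixed $u$. Up to a total derivative,
\begin{equation}\label{Llim}
\kappa^2L_S=3\theta\bar m\Big[\Big(\frac{u_S}{u}-1\Big)\dot\psi^2+\mathcal C\,u\,\psi^2\Big],\qquad
\mathcal C=1+\frac{2\zeta(1+3\zeta)}{3(1+\zeta)(1+2\zeta)}<2 .
\end{equation}
The kinetic term is positive for $u<u_S$ when $m>0$, that is, on the solutions that start from the Big Bang. For $m<0$ the mode is a ghost.\footnote{At finite $m$ the kinetic coefficient is $m\mathcal D/E$. For $m>0$ it is negative at the very long wavelengths where $E<0$. Every mode leaves this range, because $m$ falls faster than $u$, and the system \eqref{system} is regular across $E=0$.}

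The gradient term in \eqref{Llim} has the Jeans sign, but its total effect is small. In the variable $z=\sqrt{\mathcal C(u_S-u)}/H_I$, which increases with time, the equation of motion is
\begin{equation}
\psi_{zz}+\frac1z\,\psi_z=\psi ,
\end{equation}
with solutions $I_0(z)$ and $K_0(z)$. It implies $\partial_z(\psi^2+\psi_z^2)\leq2(\psi^2+\psi_z^2)$. From the time when a mode has a given $u\leq M_s^2$ until the infinite future, the amplitude $(\psi^2+\psi_z^2)^{1/2}$ therefore grows by at most $e^{\delta z}$, where
\begin{equation}\label{growth}
\delta z=\frac{\sqrt{\mathcal C}}{H_I}\Big(\sqrt{u_S}-\sqrt{u_S-u}\Big)
\leq\frac{\sqrt{3\,\mathcal C\zeta}}{2(1+2\zeta)}\,\frac{u}{M_s^2}<\frac12 .
\end{equation}
The last step uses $\mathcal C<2$ and $\sqrt\zeta/(1+2\zeta)\le1/\sqrt8$. This completes the derivation of (iv).

\section{Scales, Domain of Validity and the Post-Inflationary Era}\label{sec:scope}

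For the example $\lambda=\sqrt3$, the basin \eqref{basin} is $(\sqrt{10}-1)/9<w<1$, and
\begin{equation}
H_I\simeq0.31\,M_s,\quad \epsilon=\frac45,\quad c_T^2=\frac12,\quad
\sqrt{u_T}\simeq2.4\,M_s,\quad \sqrt{u_S}\simeq10.7\,M_s,\quad \delta z<0.17 .
\end{equation}
The curvature is then only moderately below the string scale, and terms omitted from \eqref{act} may matter.

For $\lambda\gg1$, the quantities $\alpha'H_I^2$, $\alpha'\kappa^2\cH_{123}^2$ and $\alpha'\kappa^2\dot b^2$ are all of order $\lambda^{-3}$. By power counting, further operators built from the torsion-free curvature and $\kappa\cH$, with coefficients of order one in string units, are then suppressed on the attractor. This estimate does not cover operators that carry additional powers of $\lambda$. As an illustration, $H_I=10^{-5}\MPl$ and $M_s=0.1\,\MPl$ correspond to $\lambda\simeq400$.

Our statements concern the action \eqref{act}, and three limitations should be kept in mind.
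\begin{itemize}
\item[(a)] \emph{We have not derived $\lambda$, or its sign, from a string compactification.} The solution is non-analytic in $\alpha'$, so the order-by-order equivalence of different connections~\cite{hull} does not apply to it. Moreover, we add no compensating counterterms, so different values of $\lambda$ define different theories. On the ordinary branch, inserting the lowest-order equations $S_a=-\partial_a\phi/2\zeta$ and $G_{ab}=\zeta(2S_aS_b-g_{ab}S^2)$ in \eqref{act2} shows that the first-order difference from $\lambda=0$ is the contact term
\begin{equation}
-\tfrac14\,\alpha'\kappa^2\,\lambda(\lambda^2-1)\,(\partial_ab\,\partial^ab)^2 .
\end{equation}
For $\lambda>1$ its sign is opposite to the one required by non-gravitational positivity bounds~\cite{adams}. For $\lambda$ of order one the term is of gravitational strength, and those bounds do not apply directly. For large $\lambda$ this is an obstacle to a conventional ultraviolet completion.

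\item[(b)] \emph{For inhomogeneous perturbations, stability is established only at the linear level and below the string scale.} The scalar action \eqref{Llim} is proportional to $Q$ and degenerates on the exact de Sitter solution. Non-linear and quantum effects in that sector may therefore be important, and we make no prediction for the primordial spectrum.

\item[(c)] \emph{We have not derived an exit from inflation.} The density \eqref{ourrvm} has no $H^4$ term, and without matter the attractor lasts for ever. If another sector cancels $c_0$ and reheats the Universe, eq.~\eqref{undiluted} carries the KR background through the transition exactly. This is the kind of background needed for the leptogenesis of~\cite{lepto}. It must later be removed, which BMS achieve by postulating that chiral matter cancels the anomaly. We have not re-examined that step or the resulting lepton asymmetry.
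\end{itemize}

\section{Conclusions}\label{sec:concl}

We have shown that the gravitational anomaly can condense in an isotropic universe at the classical level, provided the Chern-Simons form contains the KR torsion. The anomaly makes the shift current cubic in the KR field. The expansion drives this current to zero, but leaves the field at a non-zero root.

The main inflationary claims of~\cite{bms} then become exact consequences of the field equations: the axion is undiluted \eqref{undiluted}, the vacuum energy has the running form \eqref{ourrvm}, and inflation occurs without an inflaton \eqref{dS}. The cutoff, the tuning $\mathcal A=0$, the sources of gravitational waves and the transplanckian value of $b(0)$ are replaced by the single constant $\lambda$. The inflationary state is an attractor, rather than a saddle point as in~\cite{dmv1}, and its linear perturbations are bounded below the string scale for $\lambda\geq\sqrt2$. The main open problems are a microscopic determination of $\lambda$ and a dynamical end to the condensate.

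\appendix

\section{The Contorted Chern-Simons Form}\label{app:A}

Let $D$ be the exterior covariant derivative of $\omega$. Up to an exact form, the transgression formula reads
\begin{equation}\label{trans}
\Omega(\omega+\tau)=\Omega(\omega)+\tr\Big(2\,\tau\wedge\mathbf R+\tau\wedge D\tau+\frac23\,\tau\wedge\tau\wedge\tau\Big).
\end{equation}
By \eqref{conn} and \eqref{defs}, $\tau_{ab}=S^g\epsilon_{gabc}e^c$ and $-\frac16\cH_{abc}\cH^{abc}=\zeta S^2/\kappa^2$. We evaluate the three traces in turn.

For the first, we use $e^c\wedge e^d\wedge e^e=-\epsilon^{fcde}\,\iota_f\vol$ and $\epsilon^{fcde}\epsilon_{gcab}R^{ab}{}_{de}=4G^f{}_g$. Then
\begin{equation}
\tr(\tau\wedge\mathbf R)=-\tfrac12S^g\epsilon_{gabc}R^{ab}{}_{de}\,e^c\wedge e^d\wedge e^e=2\,G^{fg}S_g\,\iota_f\vol .
\end{equation}
For the second, the identity $\epsilon_{abfc}\epsilon^{ab}{}_{ge}=-2(\eta_{fg}\eta_{ce}-\eta_{fe}\eta_{cg})$ gives
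\begin{equation}
\tr(\tau\wedge D\tau)=-2\,S_e\nabla_dS_c\;e^c\wedge e^d\wedge e^e=2\,S\wedge dS .
\end{equation}
For the third, take $S$ timelike and choose a frame in which $S^a=(\chi,0,0,0)$. Then $\tau_{ij}=\chi\epsilon_{ijk}e^k$, so that
\begin{equation}
\tr(\tau\wedge\tau\wedge\tau)=6\chi^3\,e^1\wedge e^2\wedge e^3=-6\,S^2\,\iota_S\vol .
\end{equation}
Being polynomial in $S$, this identity holds for all $S$.

The second integral in \eqref{act} equals $\kappa^{-2}\int d\phi\wedge[\iota_S\vol-\frac\beta4\Omega(\bar\omega)]$. Inserting the three traces gives \eqref{act2}.

\section{The Quadratic Action}\label{app:B}

Choose $\phi=\phi(t)$ and write $S^a=\chi n^a+s^a$, with $s^a$ spatial. Let $g_{ij}$ be the spatial metric, with covariant derivative $D_i$, scalar curvature $R_3$ and Chern-Simons form $\Omega_3$. Let $K_{ij}$ be the extrinsic curvature. The Gauss-Codazzi relations are
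\begin{equation}
G_{ab}n^an^b=\tfrac12(R_3+K^2-K_{ij}K^{ij}),\qquad G_{ai}\,n^a=D_jK^j{}_i-D_iK .
\end{equation}
Applying \eqref{trans} to the boost part of $\omega$ shows that, on a slice, $\Omega(\omega)=\Omega_3+2K_i\wedge DK^i$, where $K_i=K_{ij}e^j$. The Lagrangian density of \eqref{act2} becomes
\begin{align}\label{adm}
\frac{\kappa^2\mathcal L}{\sqrt g}={}&\tfrac12(N+\beta p\chi)R_3+\tfrac12(N-\beta p\chi)(K_{ij}K^{ij}-K^2)
-\zeta N\chi^2+p\chi(1-\beta\chi^2)\nonumber\\
&+(\zeta N+\beta p\chi)\,s^2+\beta p\,s^i(D_jK^j{}_i-D_iK)\nonumber\\
&-\frac{\beta p}{4}\Big[*\Omega_3+2K_{ij}\epsilon^{jkl}D_kK^i{}_l+2\,s\cdot\curl s\Big].
\end{align}
In the tensor and vector sectors, we take a helicity eigenmode with $\curl=\varkappa=\pm k/a$, so that $\xi=\beta p\varkappa$.

\emph{Tensor modes.} Let $g_{ij}=a^2(e^\gamma)_{ij}$. To second order, and up to total derivatives, $K_{ij}K^{ij}-K^2=-6H^2+\dot\gamma^2/4$ and $R_3=-u\gamma^2/4$. The bracket in \eqref{adm} equals $\frac12\varkappa(\dot\gamma^2-u\gamma^2)$. This gives \eqref{LT}.

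\emph{Vector modes.} Let $g_{ij}=a^2\delta_{ij}$. Let $V$ be the orthonormal amplitude of the transverse shift, and $v=\varkappa V/2$. Then $\frac12\delta K_{ij}\delta K^{ij}=v^2$ and $D_jK^j{}_i=\varkappa v_i$. The bracket equals $2\varkappa(v^2+s^2)$. This gives \eqref{LV}.

\emph{Scalar modes.} Let
\begin{equation}
g_{ij}=a^2e^{2\psi}\delta_{ij},\qquad N=1+n,\qquad N^i=\partial_i\Xi,\qquad \chi\to\chi(1+x),
\end{equation}
and let $s_i$ be a gradient. The bracket in \eqref{adm} does not contribute. The terms quadratic in the time derivatives of the metric are multiplied by
\begin{equation}
F=\frac1N+\frac{w(1+x)}{N^2}=1+w+F_1+F_2+\dots,
\end{equation}
where $F_1=wx-(1+2w)n$ and $F_2=(1+3w)n^2-2wnx$. Also, $D_jK^j{}_i-D_iK=-2\partial_iy$ at first order. The terms that come from expanding the volume factor $e^{3\psi}$ in the homogeneous part of the Lagrangian cancel by \eqref{e2}, \eqref{e3} and \eqref{e5}. What remains is
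\begin{align}\label{raw}
\frac{\kappa^2L_S}{a^3}={}&-3(1+w)\dot\psi^2-6HF_1\dot\psi-3H^2F_2-\chi^2\big[(\zeta-3w)x^2+2\zeta nx\big]\nonumber\\
&+2\,\partial^2\Xi\,\big[(1+w)\dot\psi+HF_1\big]+u\big[(1-w)\psi^2+2\psi(n-wx)\big]\nonumber\\
&+m\,s^2-2\beta p\,s^i\partial_iy .
\end{align}

The shift is a Lagrange multiplier. Its constraint and the definition of $y$ give
\begin{equation}\label{nx}
n=\frac{\dot\psi-y}{H},\qquad x-n=-\frac{(1+w)\,y}{wH}.
\end{equation}
With these relations, the first line of \eqref{raw} becomes
\begin{align}
&3(1+w)y^2-\chi^2\big[3mn^2+(4\zeta-6w)\,n(x-n)+(\zeta-3w)(x-n)^2\big]\nonumber\\
&\qquad=-3m\theta\,\dot\psi^2-2A_1\dot\psi\,y+A_2\,y^2 .
\end{align}
In the second line, $n-wx=[(1-w)\dot\psi+2wy]/H$. After one integration by parts, that line gives $4wu\,\psi y/H-\mathcal Mu\psi^2$. In the third line, the equation for $s_i$ gives $s_i=\beta p\,\partial_iy/m$, which contributes $-w^2uy^2/(m\chi^2)$. The sum of the three contributions is \eqref{LS}.

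Finally, the equation for $x$ that follows from \eqref{raw} expresses $2wH\,\partial^2\Xi$ as a linear combination of $\dot\psi$, $n$, $x$ and $u\psi$, with bounded coefficients. By \eqref{system} and \eqref{nx}, all of these are $O(a^{-2})$ at late times. The orthonormal components of $s_i=\beta p\,\partial_i\eta$ are $O(a^{-1})$.

\end{document}
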